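# A short proof of the $\mathcal R$-limit characterization of the essential spectrum on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliaz showed that, on a graph of uniform sub-exponential growth, the essential spectrum of a bounded Schrödinger operator is the union of the spectra of its $\mathcal R$-limits. It is also the set of energies at which some $\mathcal R$-limit has a bounded generalized eigenfunction. We give a short proof that uses only the spectral theorem and Weyl's criterion. The bounded eigenfunction is obtained directly, as a limit of normalized columns of spectral projections.

Two supplements follow. The first shows that one of the inclusions holds on every graph of bounded degree, which answers a question of Eliaz. The second gives a short proof of the corresponding characterization on trees.

## 1. Introduction

### 1.1. Motivation and background

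The essential spectrum of a discrete Schrödinger operator is unaffected by changes on a finite set, so it should be determined by the limits of the operator at infinity. On $\mathbb N$ and $\mathbb Z^n$ this is true in two senses. The essential spectrum is the union of the spectra of the right limits (see Last–Simon [LaS], who state this with a closure, and the history in [CWL]). It is also the set of energies at which some right limit has a bounded generalized eigenfunction (Chandler-Wilde–Lindner [CWL], Simon [Si, Section 7.2]). Breuer, Denisov and Eliaz [BDE] extended right limits to graphs, under the name $\mathcal R$-limits, and showed that the first description can fail there.

Throughout, $G$ is an infinite connected graph with degrees at most $d$ and with a root $v_0$. We write $|v|=\operatorname{dist}(v,v_0)$, and $B_r(v)$ for the ball of radius $r$ around $v$. For a bounded potential $Q:G\to\mathbb R$, the operator $H=\Delta+Q$ acts on $\ell^2(G)$ by
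$$(H\psi)(u)=\sum_{w\sim u}\big(\psi(w)-\psi(u)\big)+Q(u)\psi(u).$$
We denote the set of its $\mathcal R$-limits by $\mathcal R(H)$ (Definition 2.1), and put
$$\sigma_\infty(H)=\{\lambda : H\varphi=\lambda\varphi\text{ for some bounded }\varphi\ne0\}.$$

The graph has *sub-exponential growth* if for every $\gamma>1$ there is $C$ with $\#B_r(v_0)\le C\gamma^r$ for all $r$. The growth is *uniform* if the same $C$ works for all centers. Counting spheres instead of balls gives the same notions.

Our subject is the main result of Eliaz's thesis [E, Theorems 4.1 and 4.3], which was published jointly with Beckus [BE].

**Theorem 1.**

(a) *If $G$ has sub-exponential growth, then*
$$\sigma_{\rm ess}(H)\subseteq\bigcup_{H'\in\mathcal R(H)}\sigma_\infty(H').\tag{1.1}$$

(b) *If $G$ has uniform sub-exponential growth, then*
$$\sigma_{\rm ess}(H)=\bigcup_{H'\in\mathcal R(H)}\sigma(H')=\bigcup_{H'\in\mathcal R(H)}\sigma_\infty(H').\tag{1.2}$$

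The difficulty lies in (1.1). The proof in [E] adapts Simon's one-dimensional argument. It begins with an expansion in generalized eigenfunctions (the reverse Shnol theorem, see [LT]). It then treats unbounded, bounded and exponentially decaying eigenfunctions separately, and passes to limits of $\mathcal R$-limits. The proof in [BE] also rests on the expansion and on iterated limits, and the recent survey [B, Section 6.2] refers to that proof.

The first equality in (1.2) can also be deduced from limit operator theory on spaces with Yu's property A (Špakula–Willett [SW], Hagger–Seifert [HS]). That route combines a theorem of Tu [Tu], a parametrix construction, and the argument of Lindner–Seidel [LiS].

We replace these steps with one observation. Let $P$ be the spectral projection of $H$ onto a small interval around $\lambda$, and let $p(u)=\|P\delta_u\|$. By the Cauchy–Schwarz inequality, $p$ bounds both $P\delta_v$ and $(H-\lambda)P\delta_v$ pointwise. So it suffices to find a distant vertex $v$ at which $p$ is nearly maximal compared with the vertices around it. Such a vertex exists because $\sum_u p(u)^2=\operatorname{tr}P=\infty$. There is no eigenfunction expansion and no division into cases, and only one limit is taken.

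### 1.2. Two supplements

Sections 2 and 3 contain the whole proof of Theorem 1. The next two theorems, proved in Sections 4 and 5, are not used in it.

**Theorem 2.** *The inclusion (1.1) holds without any growth assumption.*

This is posed as an open problem in [E, Section 4.1], and we know of no earlier solution.

**Theorem 3.** *If $G$ is a tree, then $\sigma_{\rm ess}(H)=\bigcup_{H'\in\mathcal R(H)}\sigma(H')$.*

This contains the result of [E, Theorem 3.1] on spherically symmetric operators on regular trees. The statement is not new, since trees have property A and [SW] applies. For regular trees it was proved with a closure in [BDE].

*Remark.* Several ingredients are borrowed.

- The lemmas of Section 2 are standard, and we prove them for completeness. Lemma 2.3(i) appears in [BDE, E]. Lemma 2.3(ii) is an easy case of Shnol's theorem (see [HK] for graphs).
- The penalized maximum in Section 3 is the device behind Ekeland's variational principle [Ek].
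- The first step of Section 4 is the usual compactness argument for Favard's condition [CWL, Se]. Lipschitz cutoffs are used to pass between $\ell^p$ spaces, under growth assumptions, in [Sj, Te, SS]. Symmetry is used for the same purpose, for the full spectrum, in [BHK].
- Section 5 uses the localization estimate of [LaS] with Yu's partition of unity on a tree [Y]. The idea of finding one vertex that is good at many scales comes from [LiS]. We find it by averaging.

## 2. $\mathcal R$-limits on graphs

### 2.1. Definitions and notations

**Definition 2.1.** Let $G'$ be a connected graph with root $v_0'$, and let $v_n\in G$ satisfy $|v_n|\to\infty$. An operator $H'=\Delta+Q'$ on $G'$ is an *$\mathcal R$-limit of $H$ along $(v_n)$* if there are radii $r_n\to\infty$ and graph isomorphisms $\theta_n:B_{r_n}(v_0')\to B_{r_n}(v_n)$ such that $\theta_n(v_0')=v_n$ and $Q\circ\theta_n\to Q'$ pointwise.

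This is the notion defined in [BE] and used in the proofs of [E]. Section 6 comments on the wording of the definition in [E].

The limit inherits the bounds on the degrees and on the potential, and every bound on $\#B_r(v)$ that is uniform in $v$. For fixed $x\in G'$, all large $n$, and every $f:G\to\mathbb C$,
$$\big(H'(f\circ\theta_n)\big)(x)=(Hf)(\theta_nx)+\big(Q'(x)-Q(\theta_nx)\big)f(\theta_nx).\tag{2.1}$$

Norms without a subscript are $\ell^2$ norms or the associated operator norms. The adjacency operator $(A\psi)(u)=\sum_{w\sim u}\psi(w)$ satisfies $\|A\|\le d$. For any functions $\chi$ and $\psi$,
$$\big((H-\lambda)(\chi\psi)\big)(u)=\chi(u)\big((H-\lambda)\psi\big)(u)+\sum_{w\sim u}\big(\chi(w)-\chi(u)\big)\psi(w).\tag{2.2}$$
Sub-exponential growth will be used only through its consequence
$$e^{-\varepsilon|\cdot|}\in\ell^2(G)\quad\text{for every }\varepsilon>0.\tag{2.3}$$

We use the following textbook facts [RS, Section VII.3].

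- **(W1)** $\lambda\in\sigma(H)$ if and only if $\inf_{\|\psi\|=1}\|(H-\lambda)\psi\|=0$.
- **(W2)** $\lambda\in\sigma_{\rm ess}(H)$ if and only if, for every $\varepsilon>0$ and every $r$, some unit vector $\psi$ vanishing on $B_r(v_0)$ satisfies $\|(H-\lambda)\psi\|<\varepsilon$.
- **(W3)** If $\lambda\in\sigma_{\rm ess}(H)$, then the spectral projection of $H$ onto any open interval containing $\lambda$ has infinite rank.

Here (W2) is Weyl's criterion, combined with the fact that a bounded sequence in $\ell^2(G)$ is weakly null exactly when it tends to zero on every ball.

### 2.2. General observations

**Lemma 2.2.** *Let $|v_n|\to\infty$. Then $H$ has an $\mathcal R$-limit $H'$ along a subsequence of $(v_n)$. Suppose in addition that there are functions $f_n$ on $G$ such that, for all $u$,*
$$f_n(v_n)=1,\qquad |f_n(u)|\le e^{\operatorname{dist}(u,v_n)/n},\qquad |((H-\lambda)f_n)(u)|\le\tfrac1n\,e^{\operatorname{dist}(u,v_n)/n}.\tag{2.4}$$
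*Then $\lambda\in\sigma_\infty(H')$.*

*Proof.* List the vertices of $G$ as $\theta_n(1)=v_n,\theta_n(2),\dots$ in order of distance from $v_n$. For fixed $i,j,r$, the quantities
$$Q(\theta_n(i)),\qquad \mathbf 1_{\theta_n(i)\sim\theta_n(j)},\qquad \#B_r(v_n)$$
are bounded in $n$. Along a diagonal subsequence they all converge, so the last two are eventually constant. The limits define a potential $Q'$ on $\mathbb N$, a graph $G'$ on $\mathbb N$, and numbers $N_r>r$. In $G'$ we have $B_r(1)=\{1,\dots,N_r\}$, and $\theta_n$ maps this ball isomorphically onto $B_r(v_n)$ for large $n$. Thus $G'$ is connected, and $H'=\Delta+Q'$ is an $\mathcal R$-limit with root $1$.

Under (2.4), a further subsequence of $f_n\circ\theta_n$ converges pointwise to a function $\varphi$ with $\varphi(1)=1$ and $|\varphi|\le1$. Passing to the limit in (2.1) gives $H'\varphi=\lambda\varphi$. ∎

**Lemma 2.3.** *Let $H'$ be an $\mathcal R$-limit of $H$, defined on $G'$.*

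(i) *$\sigma(H')\subseteq\sigma_{\rm ess}(H)$.*

(ii) *If $G'$ has sub-exponential growth, then $\sigma_\infty(H')\subseteq\sigma(H')$.*

*Proof.* (i) Let $\lambda\in\sigma(H')$ and $\varepsilon>0$. By (W1) and density, some finitely supported unit vector $\psi$ satisfies $\|(H'-\lambda)\psi\|<\varepsilon$. For large $n$, let $\psi_n=\psi\circ\theta_n^{-1}$, extended by zero. These are unit vectors whose supports leave every ball. By (2.1), $\|(H-\lambda)\psi_n\|<\varepsilon$ for large $n$. Now apply (W2).

(ii) Let $H'\varphi=\lambda\varphi$ with $\varphi\neq0$ bounded. Put $\chi=e^{-\varepsilon|\cdot|}$ on $G'$, so that $\chi\varphi\in\ell^2(G')$ by (2.3). For $w\sim u$ we have $|\chi(w)-\chi(u)|\le(e^\varepsilon-1)\chi(w)$. Hence (2.2) gives
$$\|(H'-\lambda)(\chi\varphi)\|\le d\,(e^\varepsilon-1)\|\chi\varphi\|.$$
Let $\varepsilon\to0$ and apply (W1). ∎

## 3. Proof of Theorem 1

**(a)** Let $\lambda\in\sigma_{\rm ess}(H)$ and $n\in\mathbb N$. By Lemma 2.2, it suffices to find a vertex $v=v_n$ with $|v|>n$ and a function $f=f_n$ satisfying (2.4).

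Let $P$ be the spectral projection of $H$ onto $(\lambda-\frac1n,\lambda+\frac1n)$, and put $p(u)=\|P\delta_u\|\le1$. By (W3), $\sum_up(u)^2=\operatorname{tr}P=\infty$. So by (2.3) there is a vertex $w$ with
$$p(w)>e^{1-|w|/n}.$$

The function $u\mapsto p(u)e^{-\operatorname{dist}(u,w)/n}$ tends to zero at infinity. Let $v$ be a vertex at which it is maximal. Comparing $v$ with $w$ gives $p(v)>0$ and
$$e^{-\operatorname{dist}(v,w)/n}\ge p(w)>e^{1-|w|/n}.$$
Therefore $|v|\ge|w|-\operatorname{dist}(v,w)>n$. Comparing $v$ with an arbitrary $u$ gives, by the triangle inequality,
$$p(u)\le p(v)\,e^{\operatorname{dist}(u,v)/n}.\tag{3.1}$$

Set $f=P\delta_v/p(v)^2$, so that $f(v)=1$. The operator $H-\lambda$ preserves the range of $P$ and has norm at most $1/n$ there. By the Cauchy–Schwarz inequality,
$$|f(u)|=\frac{|\langle P\delta_u,P\delta_v\rangle|}{p(v)^2}\le\frac{p(u)}{p(v)},\qquad
|((H-\lambda)f)(u)|=\frac{|\langle P\delta_u,(H-\lambda)P\delta_v\rangle|}{p(v)^2}\le\frac1n\,\frac{p(u)}{p(v)}.$$
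Together with (3.1), this gives (2.4).

**(b)** Since the growth is uniform, the graph of every $\mathcal R$-limit has sub-exponential growth. Part (a) and Lemma 2.3 give
$$\sigma_{\rm ess}(H)\subseteq\bigcup_{H'\in\mathcal R(H)}\sigma_\infty(H')\subseteq\bigcup_{H'\in\mathcal R(H)}\sigma(H')\subseteq\sigma_{\rm ess}(H).$$
This completes the proof of Theorem 1. ∎

## 4. Graphs of arbitrary growth

On a graph of exponential growth, $p$ can decay exponentially without being square summable. We therefore work with the resolvent instead.

*Proof of Theorem 2.* Suppose that $\lambda\in\mathbb R$ lies in no $\sigma_\infty(H')$, and put $L=H-\lambda$. We show that $\lambda\notin\sigma_{\rm ess}(H)$.

*Step 1: an $\ell^\infty$ estimate.* There is $m\in\mathbb N$ such that
$$\|f\|_\infty\le m\Big(\|Lf\|_\infty+\max_{|u|\le m}|f(u)|\Big)\qquad\text{for all }f\in\ell^2(G).\tag{4.1}$$
Otherwise, take a counterexample $f_m$ for each $m$. Its modulus attains a maximum at some vertex $v_m$, and we normalize so that $f_m(v_m)=\|f_m\|_\infty=1$. Then $\|Lf_m\|_\infty<1/m$ and $|v_m|>m$. Lemma 2.2 now contradicts the choice of $\lambda$.

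*Step 2: row sums of the resolvent.* Put $\eta=1/(8m)$, $r=8md$ and $R=(L-i\eta)^{-1}$, with matrix entries $R(v,u)=(R\delta_u)(v)$. Define
$$M(v,u)=|R(v,u)|\,\mathbf 1_{\operatorname{dist}(u,v)\le r}.$$
The matrix of $L-i\eta$ equals its transpose, so the same is true of $R$ and of $M$.

Given $v$, choose $s_v$ supported in $B_r(v)$ with $|s_v|\le1$ and $R(v,u)s_v(u)=M(v,u)$ for all $u$. The function $f=Rs_v$ satisfies $Lf=s_v+i\eta f$, so (4.1) gives
$$\sum_uM(v,u)=f(v)\le\|f\|_\infty\le\frac{8m}7\Big(1+\max_{|u|\le m}|(Rs_v)(u)|\Big).$$
Since the degrees are bounded, so are the norms $\|s_v\|$. Hence $s_v\to0$ weakly as $|v|\to\infty$, and the maximum on the right tends to zero. Thus there is $N$ such that
$$\sum_uM(v,u)=\sum_uM(u,v)\le2m\qquad\text{whenever }|v|>N.\tag{4.2}$$

*Step 3: an $\ell^2$ estimate.* Let $\psi\in\ell^2(G)$ vanish on $B_{N+1}(v_0)$. Then
$$g=|L\psi|+\eta|\psi|+r^{-1}A|\psi|$$
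vanishes on $B_N(v_0)$. Put $\chi_v=\max\{0,\,1-\operatorname{dist}(\cdot,v)/r\}$. The function $(L-i\eta)(\chi_v\psi)$ is supported in $B_r(v)$, and by (2.2) its modulus is at most $g$. Applying $R$ to it and evaluating at $v$, we get
$$|\psi(v)|\le\sum_uM(v,u)\,g(u).$$
By the Cauchy–Schwarz inequality and (4.2),
$$\|\psi\|^2\le2m\sum_{|v|>N}\sum_{|u|>N}M(v,u)\,g(u)^2\le4m^2\|g\|^2.$$
Also $\|g\|\le\|L\psi\|+(\eta+d/r)\|\psi\|=\|L\psi\|+\|\psi\|/(4m)$. It follows that $\|\psi\|\le4m\|L\psi\|$, so $\lambda\notin\sigma_{\rm ess}(H)$ by (W2). ∎

## 5. Characterizing $\sigma_{\rm ess}(H)$ on trees

*Proof of Theorem 3.* One inclusion is Lemma 2.3(i). For the other, let $\lambda\in\sigma_{\rm ess}(H)$ and $L=H-\lambda$, and define
$$\nu_r(u)=\min\big\{\|L\phi\|^2:\ \|\phi\|=1,\ \operatorname{supp}\phi\subseteq B_{2r}(u)\big\}.$$

Fix an infinite ray in $G$. Each vertex $u$ is the start of a unique ray that merges with it. Given $r$, put $j_x(u)=r^{-1/2}$ if $x$ is among the first $r$ vertices of the ray from $u$, and $j_x(u)=0$ otherwise. Then
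$$\sum_xj_x(u)^2=1,\qquad \sum_x\big(j_x(u)-j_x(w)\big)^2=\frac2r\quad\text{for }u\sim w.$$
If $j_x(u)\ne0$, then $j_x$ is supported in $B_{2r}(u)$, so $\nu_r(u)\|j_x\psi\|^2\le\|L(j_x\psi)\|^2$ for every $\psi$. Hence every unit vector $\psi$ satisfies
$$\sum_u\nu_r(u)|\psi(u)|^2=\sum_x\sum_u\nu_r(u)\,|j_x(u)\psi(u)|^2\le\sum_x\|L(j_x\psi)\|^2\le2\|L\psi\|^2+\frac{4d^2}r.\tag{5.1}$$
The last step uses (2.2) and the Cauchy–Schwarz inequality.

By (W2), we may take $\psi$ vanishing on $B_n(v_0)$ with $\|L\psi\|^2\le1/n$. Summing (5.1) over $r=2,4,\dots,2^n$ shows that some vertex $v_n$ in the support of $\psi$ satisfies
$$\sum_{k=1}^n\nu_{2^k}(v_n)\le C:=2+4d^2.$$
Since $\nu_r$ is non-increasing in $r$, we get $\nu_{2^k}(v_n)\le C/k$ for all $k\le n$.

As $|v_n|>n$, there is an $\mathcal R$-limit $H'$ along a subsequence of $(v_n)$. Fix $k$, compose a minimizer for $\nu_{2^k}(v_n)$ with $\theta_n$, and let $n\to\infty$. By (2.1),
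$$\inf_{\|\phi\|=1}\|(H'-\lambda)\phi\|^2\le C/k.$$
Since $k$ is arbitrary, $\lambda\in\sigma(H')$ by (W1). ∎

## 6. An example concerning the definition

The definitions in [BDE, E] place the vertices $v_n$ on a path whose distance from its starting point tends monotonically to infinity. Both works treat this as interchangeable with allowing arbitrary sequences (see [E, Lemma 1.3.3]), and [BE] uses sequences. The two notions differ, and Theorem 1 requires sequences.

To see this, attach a path of length $k$ to each vertex $k$ of the half-line $\mathbb N$. The result is a subgraph of $\mathbb Z^2$, so it has uniform sub-exponential growth. Let $Q=2$ at the free ends of the attached paths, and $Q=0$ elsewhere. Then $\langle\delta_t,H\delta_t\rangle=1$ for each of the infinitely many free ends $t$, so $\sigma_{\rm ess}(H)$ meets $[1,\infty)$.

On the other hand, a monotone path to infinity eventually stays on the half-line. Every limit $H'$ along it has $Q'=0$, and therefore $\sigma_\infty(H')\subseteq\sigma(H')\subseteq(-\infty,0]$.

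For spherically symmetric operators on a regular tree the two notions agree, because the symmetry moves all the $v_n$ onto one ray.
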